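\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\gl}{\mathfrak{gl}}
\DeclareMathOperator{\Der}{Der}

\begin{document}
\title[Irreducibility of tensor modules]{A short proof of the irreducibility criterion for tensor modules over Witt algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liu, Lu and Zhao determined when the tensor product of an irreducible module over the Weyl algebra and an irreducible $\gl_n$-module is irreducible over the Witt algebra $W_n^+$ or $W_n$. We give a short proof of their theorem in full generality. A submodule is compared with the smallest space containing it, and the largest space contained in it, that are stable under multiplication by functions. After that, one identity in a single variable suffices. The same comparison lists all submodules in the reducible cases.
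\end{abstract}
\maketitle

\noindent{\em Keywords:} Witt algebra, Weyl algebra, tensor module, irreducible module, de Rham complex

\smallskip
\noindent{\em 2020 Math. Subj. Class.:} 17B10, 17B65, 17B66

\section{Introduction}

Throughout, $n$ is a positive integer, and all vector spaces, algebras and tensor products are over $\C$.

Let $A$ be either $A_n^+=\C[t_1,\dots,t_n]$ or $A_n=\C[t_1^{\pm1},\dots,t_n^{\pm1}]$. Let $W=\Der(A)$ be the corresponding Witt algebra $W_n^+$ or $W_n$, and let $\K$ be the Weyl algebra of differential operators on $A$. The representation theory of Lie algebras of this type goes back to Rudakov \cite{R}. A construction of Shen \cite{Sh}, see also Larsson \cite{L}, attaches to a $\K$-module $P$ and a $\gl_n$-module $M$ a $W$-module $F(P,M)=P\otimes M$. For $W_n$ and weight modules $P$, its irreducibility was decided by Eswara Rao \cite{E} when $\dim M<\infty$, with a shorter proof by Guo and Zhao \cite{GZ}, and by Liu and Zhao \cite{LZ} for arbitrary $M$. The general result is the following theorem of Liu, Lu and Zhao, which is used in the classification of irreducible weight $W_n^+$-modules with finite multiplicities \cite{GS}. We write $\Lambda^r$ for the $\gl_n$-module $\bigwedge^r\C^n$, called $V(\delta_r,r)$ in \cite{LLZ}.

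\begin{theorem}[{\cite[Theorem 3.1, Corollary 3.6]{LLZ}}]\label{main}
Let $P$ be an irreducible $\K$-module and $M$ an irreducible $\gl_n$-module. The $W$-module $F(P,M)$ is reducible in exactly the following cases:
\begin{itemize}
\item[(i)] $M\cong\Lambda^0$ and $P\cong A$;
\item[(ii)] $M\cong\Lambda^r$ with $1\le r\le n-1$;
\item[(iii)] $M\cong\Lambda^n$ and $\sum_i\partial_iP\ne P$, where $\partial_i=\partial/\partial t_i$.
\end{itemize}
\end{theorem}

No weight or finiteness condition is imposed on $P$ or $M$. Our aim is a simpler proof in this same generality.

The proof in \cite{LLZ} expands a product of two vector fields to obtain the operators $t^\alpha\otimes(\delta_{li}E_{lj}-E_{li}E_{lj})$, and then replaces $t^\alpha$ by an arbitrary element of $\K$. It separates the tensor components of a vector in a submodule, spreads the resulting relations over $M$ by induction along $U(\gl_n)$, and ends with a finite-dimensionality criterion from \cite{LZ}. The exterior powers are treated by a second argument, which quotes \cite{TZ} for $r=0$. The same pattern is followed in related settings in \cite{HL1,LZZ}; see also \cite[Theorem 5.13]{BR}.

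Two later arguments are closest to ours. For gauge modules with $\dim M<\infty$, Billig, Nilsson and Zaidan \cite[proof of Lemma 6]{BNZ} showed that submodules are stable under the diagonal operators $f\otimes q_i$, where $f\in A$ and $q_i=E_{ii}^2-E_{ii}$. They use these to restrict the action of the identity matrix, and then need Casimir elements of all orders up to $n$ to identify $M$. For contact superalgebras, Hu and L\"u \cite[Section 3.1]{HL2} reorganized the method of \cite{LLZ} around a two-sided ideal of the enveloping algebra and two subspaces of $M$ attached to a submodule.

We show that the diagonal operators are enough, because they commute with $A$. A nonzero proper submodule $V$ of $F=F(P,M)$ satisfies $AV=F$ and contains no nonzero $A$-stable subspace (Lemma \ref{key}). But $q_iF$ is $A$-stable and
\[q_iF=q_iAV=Aq_iV\subseteq V.\]
So $q_iM=0$, and the weights of $M$ lie in $\{0,1\}^n$. This removes the three-index expansion, the passage from $A$ to $\K$, the induction or ideal in $U(\gl_n)$, the finite-dimensionality criterion and the Casimir elements. The same lemma settles the exterior powers, including $r=0$. Beyond the definition of $F(P,M)$, the proof assumes only the textbook facts stated in Section 2.

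The quadratic element that produces $f\otimes q_i$ is not new. It is the one in \cite{BNZ}, and a variant of the case $i=j=l$ of the one in \cite{LLZ}; we only verify it more briefly. The idea of studying the actions of $A$ and $W$ together comes from the theory of $A\mathcal V$-modules, see \cite{BFN,BNZ}, and Cartan's homotopy formula is classical. The two spaces in Lemma \ref{key} play the roles of the two subspaces of $M$ in \cite{HL2}, one of which already occurs in \cite{LLZ}. Our contribution is the direct deduction of both the generic and the exceptional case from this lemma.

Section 2 fixes notation and proves two elementary lemmas. Section 3 proves Theorem \ref{main}, along with the submodule structure and the isomorphism criterion of \cite[Theorem 3.5, Lemma 3.7]{LLZ}. Section 4 contains two examples.

\section{Preliminaries}

\subsection{Witt algebras and Weyl algebras}
We have $W=\bigoplus_iA\partial_i$, and $\K$ is generated by $A$ and $\partial_1,\dots,\partial_n$. The derivative of $f\in A$ is always written $\partial_i(f)$, so that $\partial_if=f\partial_i+\partial_i(f)$ in $\K$. The $\K$-module $A$ is irreducible, since a nonzero ideal contains a nonzero polynomial, and some iterated derivative of that polynomial is a nonzero constant.

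Let $P$ be an irreducible $\K$-module. As $\K$ has countable dimension, Dixmier's form of Schur's lemma \cite[Section 0.5]{Wa} gives $\operatorname{End}_\K(P)=\C$. The density theorem \cite[Section 4.3]{J} therefore says: if $p_1,\dots,p_s\in P$ are linearly independent and $p'_1,\dots,p'_s\in P$ are arbitrary, then some $u\in\K$ satisfies $up_k=p'_k$ for all $k$.

\subsection{The $\gl_n$-modules $\Lambda^r$}
Let $\epsilon_1,\dots,\epsilon_n$ be the standard basis of $\C^n$ and $E_{ij}$ the matrix units. A weight is the $n$-tuple of eigenvalues of $E_{11},\dots,E_{nn}$ on a common eigenvector. For $0\le r\le n$, the module $\Lambda^r$ is irreducible with highest weight $\epsilon_1+\dots+\epsilon_r$. An irreducible module with a highest weight vector of weight $\mu$ is determined by $\mu$, being the unique irreducible quotient of the Verma module.

\begin{lemma}\label{weights}
Let $M$ be an irreducible $\gl_n$-module annihilated by $q_i=E_{ii}^2-E_{ii}$ for all $i$. Then $M\cong\Lambda^r$ for some $0\le r\le n$.
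\end{lemma}

\begin{proof}
The $E_{ii}$ act as commuting idempotents, so $M$ is a sum of weight spaces with weights in $\{0,1\}^n$. Let $w\neq0$ be a vector of the lexicographically largest weight $\mu$. Then $E_{ij}w=0$ for $i<j$. If $\mu_i=0$ and $\mu_j=1$ for some $i<j$, then also $E_{ji}w=0$, because $2$ is not an eigenvalue of $E_{jj}$. This gives the contradiction $0=[E_{ij},E_{ji}]w=-w$. Hence the highest weight $\mu$ equals $\epsilon_1+\dots+\epsilon_r$ for some $r$.
\end{proof}

\subsection{Shen's map and the modules $F(P,M)$}
Put $R=\K\otimes U(\gl_n)$. We view $\K$ and $U(\gl_n)$ as commuting subalgebras of $R$ and omit the tensor sign. Shen's Lie algebra homomorphism \cite{Sh} is
\begin{equation}\label{tau}
\tau:W\to R,\qquad \tau(f\partial_j)=f\partial_j+\sum_{i}\partial_i(f)E_{ij}.
\end{equation}
By definition, $F(P,M)$ is the $R$-module $P\otimes M$, with $W$ acting through $\tau$. For $f,g\in A$ and $X\in W$, the product rule gives
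\begin{align}
\tau(X)f&=f\tau(X)+X(f),\label{leib}\\
\tau(fg\partial_j)&=\tau(f\partial_j)g+f\sum_i\partial_i(g)(E_{ij}-\delta_{ij}).\label{right}
\end{align}
The algebra $R$ is generated by $A$ and $\tau(W)$, since
\begin{equation}\label{gen}
\partial_j=\tau(\partial_j),\qquad E_{ij}=\tau(t_i\partial_j)-t_i\tau(\partial_j).
\end{equation}
For a subspace $V\subseteq F(P,M)$, let $AV$ be the span of all $fv$ with $f\in A$, $v\in V$.

\begin{lemma}\label{key}
Let $P$ and $M$ be irreducible, and let $V$ be a $W$-submodule of $F=F(P,M)$.
\begin{itemize}
\item[(a)] If $V\ne0$, then $AV=F$.
\item[(b)] If $V\ne F$, then $Av\subseteq V$ implies $v=0$.
\end{itemize}
\end{lemma}

\begin{proof}
We first recall why $F$ is irreducible over $R$. Write a nonzero vector as $v=\sum_kp_k\otimes w_k$, with the $p_k$ linearly independent and $w_1\ne0$. By density $p_1\otimes w_1\in\K v$, so $Rv\supseteq\K p_1\otimes U(\gl_n)w_1=F$.

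Now put $V^\circ=\{v\in F\mid Av\subseteq V\}$. Then $V^\circ\subseteq V\subseteq AV$, and both $V^\circ$ and $AV$ are $A$-stable. They are also $W$-stable, by the relation
\[\tau(X)fv=f\tau(X)v+X(f)v.\]
Indeed, for $v\in V$ the right side lies in $AV$. For $v\in V^\circ$ the first and last terms lie in $V$, hence so does $f\tau(X)v$. By \eqref{gen}, both spaces are $R$-submodules, so each is $0$ or $F$. This proves (a) and (b).
\end{proof}

\section{Irreducibility and submodules of $F(P,M)$}

In this section $P$ is an irreducible $\K$-module. We begin with the main case.

\begin{theorem}\label{generic}
If $M$ is an irreducible $\gl_n$-module not isomorphic to any of $\Lambda^0,\dots,\Lambda^n$, then the $W$-module $F=F(P,M)$ is irreducible.
\end{theorem}

\begin{proof}
Fix $i$ and $f\in A$. Write $t=t_i$, $\partial=\partial_i$, $e=E_{ii}$ and $T=\tau(f\partial)$. Applying \eqref{right} to the left factors and \eqref{tau} to the right factors, we get
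\begin{align*}
\tau(ft\partial)\,\tau(t\partial)&=\big(Tt+f(e-1)\big)(t\partial+e),\\
\tau(ft^2\partial)\,\tau(\partial)&=Tt^2\partial+2f(e-1)t\partial,\\
\tau(f\partial)\,\tau(t^2\partial)&=Tt^2\partial+2Tte.
\end{align*}
The average of the last two lines consists of three of the four terms of the first line, and the remaining term is $f(e-1)e$. Thus
\begin{equation}\label{quad}
fq_i=\tau(ft\partial)\tau(t\partial)-\tfrac12\tau(ft^2\partial)\tau(\partial)-\tfrac12\tau(f\partial)\tau(t^2\partial).
\end{equation}

Suppose that $V$ is a nonzero proper $W$-submodule of $F$. By \eqref{quad}, $Aq_iV\subseteq V$. Since $q_i$ commutes with $A$, Lemma \ref{key}(a) gives
\[q_iF=q_iAV=Aq_iV\subseteq V.\]
The space $q_iF=P\otimes q_iM$ is $A$-stable, so it is zero by Lemma \ref{key}(b). Hence $q_iM=0$ for all $i$, and Lemma \ref{weights} gives $M\cong\Lambda^r$, a contradiction.
\end{proof}

We turn to the modules $\Omega^r=F(P,\Lambda^r)$, with $\Omega^{-1}=\Omega^{n+1}=0$. On $\bigoplus_r\Lambda^r$, let $\xi_i$ be left exterior multiplication by $\epsilon_i$, and let $\iota_j$ be contraction with the $j$-th dual basis vector. Then
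\[\xi_i\xi_j+\xi_j\xi_i=0,\qquad \xi_i\iota_j+\iota_j\xi_i=\delta_{ij},\qquad E_{ij}=\xi_i\iota_j.\]
These operators act on $\bigoplus_r\Omega^r$ and commute with $\K$. The de Rham differential $\pi=\sum_i\partial_i\xi_i$ maps $\Omega^r$ to $\Omega^{r+1}$ and satisfies $\pi^2=0$. So
\[L^r=\pi(\Omega^{r-1})\quad\text{is contained in}\quad Z^r=\{v\in\Omega^r\mid\pi v=0\}.\]

\begin{lemma}\label{cartan}
For $f\in A$ and $1\le j\le n$ we have Cartan's formula
\begin{equation}\label{hom}
\tau(f\partial_j)=\pi f\iota_j+f\iota_j\pi,
\end{equation}
and $\pi$ is a $W$-module homomorphism. Moreover, the summand $f\iota_j\pi$ preserves every $W$-submodule of $\Omega^r$.
\end{lemma}

\begin{proof}
Formula \eqref{hom} follows from $\pi f=f\pi+\sum_i\partial_i(f)\xi_i$ and $\pi\iota_j+\iota_j\pi=\partial_j$. Its right side commutes with $\pi$ because $\pi^2=0$.

Taking $g=t_l$ in \eqref{right} gives $f\iota_j\xi_l=\tau(f\partial_j)t_l-\tau(ft_l\partial_j)$. Multiply on the right by $\partial_l$ and sum over $l$. Since $\sum_lE_{ll}$ acts as $r$ on $\Omega^r$, we obtain there
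\[f\iota_j\pi=\tau(f\partial_j)\Big(\sum_l\tau(t_l\partial_l)-r\Big)-\sum_l\tau(ft_l\partial_j)\tau(\partial_l).\]
The right side preserves every $W$-submodule.
\end{proof}

\begin{theorem}\label{lattice}
For $0\le r\le n$, the $W$-submodules of $\Omega^r$ are $0$, $\Omega^r$, and all subspaces $V$ with $L^r\subseteq V\subseteq Z^r$.
\end{theorem}

\begin{proof}
By \eqref{hom}, $\tau(W)Z^r\subseteq L^r$, so all these subspaces are submodules.

Conversely, let $V$ be a nonzero proper submodule and $v\in V$. Lemma \ref{cartan} gives $A\iota_j\pi v\subseteq V$, so $\iota_j\pi v=0$ for all $j$ by Lemma \ref{key}(b). Therefore $(r+1)\pi v=\sum_j\xi_j\iota_j\pi v=0$, which shows that $V\subseteq Z^r$.

Now \eqref{hom} gives $\pi\iota_j(fv)=\tau(f\partial_j)v\in V$ for all $f\in A$ and $v\in V$. By Lemma \ref{key}(a), $\pi\iota_j\Omega^r\subseteq V$. As $\sum_j\iota_j\Omega^r=\Omega^{r-1}$, we conclude that $L^r\subseteq V$.
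\end{proof}

The next corollary contains \cite[Theorem 3.5]{LLZ}. Its parts (c)--(e), together with Theorem \ref{generic}, prove Theorem \ref{main}.

\begin{corollary}\label{exc}
The following hold.
\begin{itemize}
\item[(a)] For $0\le r<n$, the module $\Omega^r/Z^r\cong L^{r+1}$ is irreducible.
\item[(b)] For $0\le r<n$, we have $Z^r=\{v\in\Omega^r\mid\tau(W)v\subseteq L^r\}$.
\item[(c)] $\Omega^0$ is reducible if and only if $P\cong A$. The $W$-module $A/\C$ is irreducible.
\item[(d)] $\Omega^r$ is reducible for $1\le r\le n-1$.
\item[(e)] $\Omega^n$ is reducible if and only if $\sum_i\partial_iP\ne P$. The action of $W$ on $\Omega^n/L^n$ is trivial.
\end{itemize}
\end{corollary}

\begin{proof}
For $0\le r<n$, the operator $\pi t_1-t_1\pi=\xi_1$ is nonzero on $\Omega^r$. Hence $Z^r\ne\Omega^r$ and $L^{r+1}\ne0$, which gives (d). By Theorem \ref{lattice}, $Z^r$ is then a maximal submodule, which gives (a).

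(b) One inclusion was noted in the proof of Theorem \ref{lattice}. If $\tau(W)v\subseteq L^r$, then $A\iota_j\pi v\subseteq L^r\neq\Omega^r$ by \eqref{hom}. Lemma \ref{key}(b) gives $\iota_j\pi v=0$ for all $j$, so $\pi v=0$ as before.

(c) By (a), $\Omega^0=P$ is reducible exactly when $Z^0\ne0$, that is, when some $p\ne0$ is killed by all $\partial_i$. In that case $f\mapsto fp$ is a nonzero homomorphism $A\to P$ of irreducible $\K$-modules, so $P\cong A$. Conversely, for $P=A$ we have $Z^0=\C$, and $A/\C$ is irreducible by (a).

(e) We have $Z^n=\Omega^n$ and $0\ne L^n=(\sum_i\partial_iP)\otimes\Lambda^n$. Apply Theorem \ref{lattice} and the inclusion $\tau(W)Z^n\subseteq L^n$.
\end{proof}

Identity \eqref{quad} also yields the isomorphism criterion \cite[Lemma 3.7]{LLZ}.

\begin{corollary}
Let $P,P'$ be irreducible $\K$-modules and $M,M'$ irreducible $\gl_n$-modules, with $M\not\cong\Lambda^r$ for all $r$. The $W$-modules $F=F(P,M)$ and $F'=F(P',M')$ are isomorphic exactly when $P\cong P'$ and $M\cong M'$.
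\end{corollary}

\begin{proof}
Let $\psi:F\to F'$ be a $W$-isomorphism. By \eqref{leib},
\[N=\{v\in F\mid\psi(fv)=f\psi(v)\text{ for all }f\in A\}\]
is a $W$-submodule. By \eqref{quad}, $\psi(fq_iv)=fq_i\psi(v)=f\psi(q_iv)$, so $N$ contains every $q_iF$. Lemma \ref{weights} shows that $N\ne0$, and Theorem \ref{generic} gives $N=F$. Thus $\psi$ is $R$-linear by \eqref{gen}. Over $\K$, the modules $F$ and $F'$ are direct sums of copies of $P$ and $P'$ respectively, so $P\cong P'$. Restricting instead to $U(\gl_n)\subseteq R$ gives $M\cong M'$. The converse is clear.
\end{proof}

\section{Examples}

We illustrate the two parts of the argument on familiar modules.

\begin{example}
Let $M$ be one-dimensional, with $E_{ij}$ acting as $\lambda\delta_{ij}$. The left side of \eqref{quad} acts as $\lambda(\lambda-1)f$. For $\lambda\ne0,1$, the identity therefore expresses multiplication by any function through vector fields. Hence, for every $\K$-module $P$, the $W$-submodules of $F(P,M)$ are just the $\K$-submodules of $P$. Compare \cite{TZ}, and \cite{CM} for $n=1$.
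\end{example}

\begin{example}
Let $P=A$ and $1\le r\le n-1$. By Theorem \ref{lattice}, the nonzero proper submodules of $\Omega^r$ correspond to the subspaces of the de Rham cohomology group $Z^r/L^r$. For $A=A_n^+$ this group vanishes, so there is exactly one such submodule. For $A=A_n$ it has dimension $\binom nr$, so there are infinitely many. Compare \cite{E,GZ}.
\end{example}

\begin{thebibliography}{BNZ}

\bibitem[BFN]{BFN} Y. Billig, V. Futorny, J. Nilsson, Representations of Lie algebras of vector fields on affine varieties, arXiv:1709.08863.

\bibitem[BNZ]{BNZ} Y. Billig, J. Nilsson, A. Zaidan, Gauge modules for the Lie algebras of vector fields on affine varieties, arXiv:1903.02626.

\bibitem[BR]{BR} Y. Billig, H. Rocha, Differentiable holonomic $AV$-modules, arXiv:2511.14984.

\bibitem[CM]{CM} C. H. Conley, C. Martin, Annihilators of tensor density modules, J. Algebra 312 (2007), 495--526.

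\bibitem[E]{E} S. Eswara Rao, Irreducible representations of the Lie-algebra of the diffeomorphisms of a $d$-dimensional torus, J. Algebra 182 (1996), 401--421.

\bibitem[GS]{GS} D. Grantcharov, V. Serganova, Simple weight modules with finite weight multiplicities over the Lie algebra of polynomial vector fields, arXiv:2102.09064.

\bibitem[GZ]{GZ} X. Guo, K. Zhao, Irreducible weight modules over Witt algebras, Proc. Amer. Math. Soc. 139 (2011), 2367--2373.

\bibitem[HL1]{HL1} J. Hu, R. L\"u, Tensor modules over the Lie algebras of divergence zero vector fields on $\C^n$, arXiv:2505.05944.

\bibitem[HL2]{HL2} J. Hu, R. L\"u, Simple modules over the contact superconformal algebras $\K(n)$ for $n\ge4$, arXiv:2612.11114.

\bibitem[J]{J} N. Jacobson, Basic Algebra II, second edition, W. H. Freeman, 1989.

\bibitem[L]{L} T. A. Larsson, Conformal fields: a class of representations of $\mathrm{Vect}(N)$, Internat. J. Modern Phys. A 7 (1992), 6493--6508.

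\bibitem[LLZ]{LLZ} G. Liu, R. Lu, K. Zhao, Irreducible Witt modules from Weyl modules and $\gl_n$-modules, arXiv:1612.00315.

\bibitem[LZ]{LZ} G. Liu, K. Zhao, Irreducible weight modules over Witt algebras with infinite dimensional weight spaces, arXiv:1407.3470.

\bibitem[LZZ]{LZZ} G. Liu, X. Zheng, Y. Zhao, Classification of simple cuspidal modules over nongraded Witt Lie algebras, arXiv:2607.28114.

\bibitem[R]{R} A. N. Rudakov, Irreducible representations of infinite-dimensional Lie algebras of Cartan type, Izv. Akad. Nauk SSSR Ser. Mat. 38 (1974), 835--866.

\bibitem[Sh]{Sh} G. Shen, Graded modules of graded Lie algebras of Cartan type. I. Mixed products of modules, Sci. Sinica Ser. A 29 (1986), 570--581.

\bibitem[TZ]{TZ} H. Tan, K. Zhao, Irreducible modules over Witt algebras $\mathcal W_n$ and over $\mathfrak{sl}_{n+1}(\C)$, arXiv:1312.5539.

\bibitem[Wa]{Wa} N. R. Wallach, Real Reductive Groups I, Academic Press, 1988.

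\end{thebibliography}
\end{document}
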